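\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\vp}{\varphi}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Ric}{\mathrm{Ric}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Smoothness of weak solutions of a complex Monge-Amp\`ere equation by iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Sz\'ekelyhidi-Tosatti regularity theorem, based on the fact that the classical Laplacian estimate of Aubin and Yau is sublinear in the data.
\end{abstract}

\maketitle

\section{Introduction}

Fix a compact K\"ahler manifold $(M,\omega)$ of dimension $n$, and write $\omega_u=\omega+\ddbar u$. This note gives a short proof of the following theorem of Sz\'ekelyhidi and Tosatti~\cite{ST11}.

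\begin{theorem}\label{thm:main}
Let $F:\mathbf{R}\times M\to\mathbf{R}$ be smooth. If $\vp\in PSH(M,\omega)\cap L^\infty(M)$ satisfies
\begin{equation}\label{eq:MA}
\omega_\vp^n=e^{-F(\vp,z)}\omega^n
\end{equation}
in the sense of Bedford-Taylor~\cite{BT76}, then $\vp\in C^\infty(M)$.
\end{theorem}

No monotonicity of $F$ is assumed, so the theorem covers K\"ahler-Einstein currents with bounded potentials on Fano manifolds. For these $F(s,z)=s-h(z)$, where $\Ric(\omega)=\omega+\ddbar h$.

The obstacle is that the Laplacian estimate of Aubin~\cite{Aub78} and Yau~\cite{Yau78} involves two derivatives of the right hand side, which here contains $\vp$. The proof in \cite{ST11} overcomes this with a parabolic flow and Ko\l odziej's stability theorem, and it was carried over to Hermitian manifolds in \cite{Nie14,KN19}. The theorem also follows from Ko\l odziej's H\"older estimate~\cite{Kol08} together with the recent, much deeper, $C^{2,\alpha}$ estimate of Li-Wang-Zheng~\cite{LWZ} for H\"older densities. The simplest proof we know of, and the closest to ours, is that of Badiane-Lu-Zeriahi~\cite[Section 3]{BLZ}, whose paper also treats Hermitian and degenerate equations. They solve
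\begin{equation}\label{eq:intro}
\omega_u^n=e^{u-v-F(v,z)}\omega^n,
\end{equation}
where $v$ runs through the smooth $\omega$-plurisubharmonic approximations of $\vp$ given by Demailly's regularization theorem~\cite{Dem94}. They then prove a refined Laplacian estimate, which is uniform for bounded $\omega$-plurisubharmonic $v$. After identifying the limit with $\vp$, they return to Demailly's construction to bound the Laplacians of the approximations, and apply the Evans-Krylov estimate.

We keep equation \eqref{eq:intro} and the final appeal to Evans-Krylov, but we need neither Demailly's theorem nor a refined estimate. The classical estimate is enough, because it bounds the second derivatives of $u$ by the power $1-\frac1n$ of those of $v$. Applying the map $v\mapsto u$ repeatedly, $k$ times, therefore raises such a bound to the power $(1-\frac1n)^k$, while the $L^1$ distance to $\vp$ grows only by a factor $K^k$. Starting from an ordinary convolution of $\vp$ at scale $(2K)^{-k}$, we get approximations of $\vp$ with bounded Laplacian. The only fact we use about the weak Monge-Amp\`ere operator is the comparison principle.

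The iteration is a discrete substitute for the flow of \cite{ST11}, and in the K\"ahler-Einstein case it is, up to a cutoff, Rubinstein's Ricci iteration~\cite{Rub08} with time step $\frac12$. Playing a Lipschitz bound in a weak norm against a growth bound in a strong norm is the idea of nonlinear interpolation (see Tartar~\cite{Tar72}). The individual estimates below are standard, and the exponent $1-\frac1n$ is implicit in \cite{Yau78}. What appears to be new is that together they prove the theorem.

Section~\ref{sec:aux} contains the two estimates for the map $v\mapsto u$, and in Section~\ref{sec:main} we iterate them.

\section{Estimates for the auxiliary equation}\label{sec:aux}

Let $\vp$ be as in Theorem~\ref{thm:main}. We write $\Delta=\tr_\omega\ddbar$, and take all norms with respect to $\omega$. The letter $C$ denotes positive constants depending only on $(M,\omega)$, $F$ and $\vp$.

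Choose a smooth compactly supported function $G:\mathbf{R}\times M\to\mathbf{R}$ with $G(s,z)=s+F(s,z)$ for $|s|\leq\sup|\vp|$. Then \eqref{eq:MA} reads
\begin{equation}\label{eq:fixed}
\omega_\vp^n=e^{\vp-G(\vp,z)}\omega^n.
\end{equation}
By the Aubin-Yau theorem~\cite{Aub78,Yau78}, for every smooth $f$ the equation $\omega_u^n=e^{u+f}\omega^n$ has a unique smooth solution with $\omega_u>0$. So for any $v\in C^\infty(M)$, not necessarily $\omega$-plurisubharmonic, we can define $u=Tv\in C^\infty(M)$ by
\begin{equation}\label{eq:T}
\omega_u^n=e^{u-G(v,z)}\omega^n,\qquad \omega_u>0.
\end{equation}
Evaluating \eqref{eq:T} at a maximum and at a minimum of $u$ gives
\begin{equation}\label{eq:c0}
\sup|u|\leq\sup|G|,
\end{equation}
whatever $v$ is. We set
\[ N(v)=1+\sup|\nabla v|^2+\sup|\Delta v|,\qquad \theta=1-\frac1n. \]

\begin{proposition}\label{prop:T}
There is a constant $K\geq1$ such that every $v\in C^\infty(M)$ satisfies
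\[ \Vert Tv-\vp\Vert_{L^1}\leq K\Vert v-\vp\Vert_{L^1},\qquad N(Tv)\leq K N(v)^\theta. \]
\end{proposition}

This is the combination of the next three lemmas, in which $u=Tv$ and $N=N(v)$.

\begin{lemma}\label{lem:L1}
We have $\Vert u-\vp\Vert_{L^1}\leq C\Vert v-\vp\Vert_{L^1}$.
\end{lemma}

\begin{proof}
The comparison principle (\cite{BT82}, and \cite[Theorem 1.5]{GZ07} for compact K\"ahler manifolds) states that $\int_{\{a<b\}}\omega_b^n\leq\int_{\{a<b\}}\omega_a^n$ for bounded $\omega$-plurisubharmonic functions $a,b$. Applying it to $u$ and $\vp$ in both orders, we get
\[ \int_M \mathrm{sign}(u-\vp)\,(\omega_u^n-\omega_\vp^n)\leq0. \]
By \eqref{eq:fixed} and \eqref{eq:T},
\[ \omega_u^n-\omega_\vp^n=(e^u-e^\vp)e^{-G(v,z)}\omega^n+e^\vp\big(e^{-G(v,z)}-e^{-G(\vp,z)}\big)\omega^n, \]
and therefore
\[ \int_M|e^u-e^\vp|\,e^{-G(v,z)}\omega^n\leq\int_M e^\vp\,\big|e^{-G(v,z)}-e^{-G(\vp,z)}\big|\,\omega^n. \]
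Since $u$, $\vp$, $G$ and $\partial G/\partial s$ are bounded independently of $v$, the left integrand is at least $C^{-1}|u-\vp|$ and the right one is at most $C|v-\vp|$.
\end{proof}

\begin{lemma}\label{lem:lap}
We have $0<n+\Delta u\leq CN^\theta$.
\end{lemma}

\begin{proof}
Put $\tau=\tr_\omega\omega_u=n+\Delta u>0$ and $\sigma=\tr_{\omega_u}\omega$, and let $\Delta_u=\tr_{\omega_u}\ddbar$. The Aubin-Yau inequality (\cite{Aub78,Yau78}, see \cite[pp.~98--99]{Siu87}) states that, for a constant $B\geq0$ depending only on $\omega$,
\[ \Delta_u\log\tau\geq-\frac{\tr_\omega\Ric(\omega_u)}{\tau}-B\sigma. \]
The chain rule bounds the Laplacian of $z\mapsto G(v(z),z)$ by $CN$. So \eqref{eq:T} and $\Delta u>-n$ give
\[ \tr_\omega\Ric(\omega_u)=\tr_\omega\Ric(\omega)-\Delta u+\Delta\big(G(v,z)\big)\leq CN. \]
Since $\Delta_uu=n-\sigma$, at a maximum point of $\log\tau-(B+1)u$ we obtain
\[ 0\geq\sigma-(B+1)n-\frac{CN}{\tau}, \]
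so that $\sigma\tau\leq C(\tau+N)$ there. If $\lambda_i$ are the eigenvalues of $\omega_u$ with respect to $\omega$, then $\prod_i\lambda_i\leq C$ by \eqref{eq:T} and \eqref{eq:c0}. Hence $\lambda_i\leq C\prod_{j\neq i}\lambda_j^{-1}$ for each $i$, and $\tau\leq C\sigma^{n-1}$. At the maximum point this yields
\[ \tau^n\leq C(\sigma\tau)^{n-1}\leq C(\tau+N)^{n-1}. \]
If $\tau\geq N$ it follows that $\tau\leq C$, and otherwise that $\tau^n\leq CN^{n-1}$. In both cases $\tau\leq CN^\theta$ at this point, and by \eqref{eq:c0} the same bound holds on all of $M$ with a larger $C$.
\end{proof}

\begin{lemma}\label{lem:grad}
We have $|\nabla u|^2\leq CN^\theta$.
\end{lemma}

\begin{proof}
Each $x\in M$ is the center of a coordinate ball of a fixed radius $r_0$ on which $\omega$ is uniformly equivalent to the Euclidean metric. Lemma~\ref{lem:lap} gives $-\omega\leq\ddbar u\leq CN^\theta\omega$, so the Euclidean Laplacian $\Delta_0u$ is bounded by $CN^\theta$ on this ball. For $r\leq r_0$, the interior gradient estimate for the Poisson equation~\cite[Theorem 3.9]{GT} says that
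\[ |\nabla u(x)|\leq C\Big(r^{-1}\sup_{B_r(x)}|u|+r\sup_{B_r(x)}|\Delta_0u|\Big). \]
Take $r=r_0N^{-\theta/2}$ and use \eqref{eq:c0}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Locally $\vp$ is the sum of a subharmonic function and a smooth one, so $\vp\in W^{1,1}(M)\cap L^\infty(M)$. Take a finite partition of unity $\{\eta_j\}$ subordinate to coordinate charts, and for small $\delta>0$ let $v_\delta=\sum_j(\eta_j\vp)*\rho_\delta$, where $\rho_\delta$ is a standard mollifier and each convolution is taken in its own chart. In Euclidean space we have $\Vert w*\rho_\delta-w\Vert_{L^1}\leq\delta\Vert Dw\Vert_{L^1}$, and $|D^m(w*\rho_\delta)|\leq C\delta^{-m}\sup|w|$ for $m=1,2$. Hence
\[ \Vert v_\delta-\vp\Vert_{L^1}\leq C\delta,\qquad N(v_\delta)\leq C\delta^{-2}. \]

For large $k$ let $\delta=(2K)^{-k}$ and $w_k=T^kv_\delta$. Applying Proposition~\ref{prop:T} $k$ times, and using $1+\theta+\theta^2+\cdots=n$, we find
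\[ \Vert w_k-\vp\Vert_{L^1}\leq CK^k\delta=C2^{-k},\qquad
N(w_k)\leq K^nN(v_\delta)^{\theta^k}\leq K^n\big(C(2K)^{2k}\big)^{\theta^k}. \]
The last expression is bounded in $k$, because $k\theta^k\to0$.

Now set $u_k=Tw_k$. One more application of Proposition~\ref{prop:T} shows that $u_k\to\vp$ in $L^1$ and $N(u_k)\leq C$. Together with \eqref{eq:c0}, these bounds give
\begin{equation}\label{eq:EK}
\omega_{u_k}>0,\qquad \omega_{u_k}^n=e^{f_k}\omega^n,\qquad \sup|u_k|+\sup|\Delta u_k|+\Vert f_k\Vert_{C^1}\leq C,
\end{equation}
where $f_k=u_k-G(w_k,z)$. The Evans-Krylov estimate, in the form of \cite[Theorem 1.1]{TWWY} (see also \cite{Wang12}), states that smooth functions satisfying \eqref{eq:EK} are bounded in $C^{2,\alpha}(M)$, with $\alpha\in(0,1)$ and the bound depending only on $C$ and $(M,\omega)$. A subsequence of the $u_k$ thus converges in $C^2$ to an $\omega$-plurisubharmonic function of class $C^{2,\alpha}$. This limit equals $\vp$ almost everywhere, and hence everywhere, since both functions are $\omega$-plurisubharmonic.

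So $\vp$ is a $C^{2,\alpha}$ solution of \eqref{eq:MA} in the classical sense. The form $\omega_\vp$ is semipositive with positive determinant, so the equation is elliptic at $\vp$. As $F$ is smooth, the usual Schauder bootstrap~\cite[Lemma 17.16]{GT} gives $\vp\in C^\infty(M)$. \qed

\end{document}
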